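# Strong order two for the Ninomiya-Victoir scheme after a change of Brownian motion, and a conjecture of Davie

Claude

*Autonomous unpublished manuscript*

Al Gerbi, Jourdain and Clément [1] showed that the strong order of the Ninomiya-Victoir scheme is in general exactly $1/2$, and that it rises to $1$ when the Brownian vector fields commute. We show that commutativity can be traded for a change of the Brownian motion driving the exact solution. For a suitable Brownian motion, the $L^p$ error at the terminal time is $O(N^{-2})$, for all $\mathcal C_b^\infty$ vector fields at once. No ellipticity, Hörmander or UFG condition is needed. More generally, for a large class of schemes built from flows, weak order $q$ implies strong order $q$ in this sense. On the whole time grid, order $1$ is the best possible. We reach it up to a factor $\log^2N$ for the Ninomiya-Victoir scheme, and without loss for the Milstein scheme with Gaussian substitutes for the Lévy areas. The last statement was conjectured by Davie.

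## 1 Introduction

Given a $d$-dimensional standard Brownian motion $W$, let $X=X(W)$ be the solution in $\mathbb R^n$ of
$$dX_t=b(X_t)dt+\sum_{j=1}^d\sigma^j(X_t)dW^j_t=\sigma^0(X_t)dt+\sum_{j=1}^d\sigma^j(X_t)\circ dW^j_t,\qquad X_0=x,\tag{1.1}$$
where $\sigma^0=b-\frac12\sum_j\partial\sigma^j\sigma^j$. After rescaling the coefficients, the time horizon is $1$. We use the following notation.

- The time step is $h=1/N$, with $N\ge2$, and $t_k=kh$.
- The normalized increments are $g_k=(W_{t_k}-W_{t_{k-1}})/\sqrt h$, and $g=(g_k)_{k\le N}$.
- The flow of a vector field $V$ at time $1$ is $\exp(V)$, and $[V,V']=\partial V'V-\partial VV'$.
- The $L^p$ norm is $\|\cdot\|_p$. Constants $C$ may depend on $p$ and on the coefficients, but never on $N$.

The Ninomiya-Victoir scheme [18] starts from $x$ and uses independent Rademacher variables $\eta_k$, independent of $g$. If $\eta_k=1$, then
$$X^{NV}_{t_k}=\exp\big(\tfrac h2\sigma^0\big)\exp\big(\sqrt hg^d_k\sigma^d\big)\cdots\exp\big(\sqrt hg_k^1\sigma^1\big)\exp\big(\tfrac h2\sigma^0\big)X^{NV}_{t_{k-1}}.$$
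If $\eta_k=-1$, the order of the $d$ Brownian flows is reversed.

This scheme has weak order $2$. By [1], when $\eta$ is independent of $W$, the error $\sqrt N(X(W)-X^{NV})$ has a limit driven by the brackets $[\sigma^j,\sigma^m]$, in agreement with the barrier of Clark and Cameron [9]. A simulation, however, only prescribes the law of the scheme. It is therefore natural to ask how close the scheme is to $X(B)$ when the Brownian motion $B$ may be chosen freely.

Sharp answers have so far required non-degeneracy.

- At a fixed time, Alfonsi, Jourdain and Kohatsu-Higa [2] obtained the Wasserstein rate $\sqrt{\log N}/N$ for the uniformly elliptic Euler scheme. Higher weak orders for non-smooth test functions are known under ellipticity [6], a Hörmander condition [21] or the UFG condition [15]. Degeneracy is a real difficulty: for some linear equations, the Euler scheme has weak order $1$ but Wasserstein order $1/2$ [12, Section 1].
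- On the whole grid, Davie [10] proved order $1$ for a Milstein scheme with Gaussian areas, when the Brownian fields and their first brackets span $\mathbb R^n$. He conjectured that this condition can be removed. The preprint of Flint and Lyons [12] records the conjecture and gives, as a partial answer, the rate $N^{-1+2/\gamma+\varepsilon}$ in the uniform norm for $\mathrm{Lip}^\gamma$ fields.

Section 2 collects some tools. In Section 3 we prove that weak order $q$ implies strong order $q$ after a change of Brownian motion (Theorem 3.2). In particular,
$$\|X_1(B)-X^{NV}_1\|_p\le CN^{-2}.$$
As in [12], the coupling is built on the driving signal and does not depend on the equation. In Section 4 we prove Davie's conjecture and its counterpart for the Ninomiya-Victoir scheme (Theorem 4.1), and we check that the orders are optimal. Three technical proofs are given in the Appendix. Our couplings are existence statements: we do not give an algorithm for sampling $B$.

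## 2 Couplings

A coupling of $\phi(Z)$ and $\phi'(Z')$ extends to a coupling of $Z$ and $Z'$ by means of conditional laws. Likewise, two couplings with a common marginal can be realized on one space. We call both operations gluing. Our couplings come from the following lemma.

**Lemma 2.1.** *For $\theta\in[0,\theta_1]$, let $(Z_\theta,v_\theta)$ be a pair of random vectors in $\mathbb R^D$ whose law is measurable in $\theta$, with $\int\mathbb E|v_\theta|^{3/2}d\theta<\infty$. Assume that, for all $f\in\mathcal C_c^\infty$ and all $\theta$,*
$$\mathbb Ef(Z_\theta)=\mathbb Ef(Z_0)+\int_0^\theta\mathbb E[\nabla f(Z_u)\cdot v_u]du.$$
*Then there is a coupling $(Z,Z')$ of $Z_0$ and $Z_{\theta_1}$ such that $\|\ell(Z-Z')\|_p\le\int_0^{\theta_1}\|\ell(v_\theta)\|_pd\theta$ for every linear map $\ell$ and every $p\ge1$.*

**Proof.** The laws of the $Z_\theta$ form a weakly continuous solution of the continuity equation with velocity $\bar v_\theta(z)=\mathbb E[v_\theta|Z_\theta=z]$. By the superposition principle [4, Theorem 8.2.1], they are the marginals of a random absolutely continuous curve solving $\dot z_\theta=\bar v_\theta(z_\theta)$. Take its endpoints, and apply the inequalities of Minkowski and Jensen. ∎

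The next lemma is the usual consequence of the Burkholder and Gronwall inequalities.

**Lemma 2.2.** *Let $p\ge2$ and let $(\mathcal E_k)_{k\le N}$ be adapted, with increments $\alpha_k$ such that*
$$\|\alpha_k\|_p\le C\sqrt h\,(\|\mathcal E_{k-1}\|_p+\varepsilon),\qquad\|\mathbb E[\alpha_k|\mathcal F_{k-1}]\|_p\le Ch\,(\|\mathcal E_{k-1}\|_p+\varepsilon).$$
*Then $\|\max_k|\mathcal E_k|\|_p\le C'(\|\mathcal E_0\|_p+\varepsilon)$.*

We also use the Burkholder-Rosenthal inequality in the following form. Let $p\ge2$, let $(u_k)$ be predictable, and let the $w_k$ be adapted, centered, independent of the past and bounded in $L^p$. Then
$$\Big\|\sum_kw_ku_k\Big\|_p\le C\Big\|\Big(\sum_k|u_k|^2\Big)^{1/2}\Big\|_p.\tag{2.1}$$

## 3 From weak order to strong order at the terminal time

### 3.1 Main result

Let $e_0,\dots,e_d$ be non-commuting letters. The letter $e_0$ has degree $2$ and the others have degree $1$. For a Lie polynomial $a$, let $\sigma[a]$ be the vector field obtained by substituting $\sigma^j$ for $e_j$. Let $a^{(h)}$ be obtained from $a$ by multiplying its component of degree $i$ by $h^{i/2}$.

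**Definition 3.1.** Let $(\eta_k)$ be an i.i.d. sequence independent of $g$. Let $Z_{k,i}=Z_i(g_k,\eta_k)$, $1\le i\le\ell$, be random Lie polynomials of bounded degree such that:

- each $Z_i$ is a polynomial of bounded degree in $g_k$, whose coefficients are functions of $\eta_k$ with moments of all orders;
- the coefficients of $e_0,e_1,\dots,e_d$ in $\sum_iZ_{k,i}$ are $1,g_k^1,\dots,g_k^d$.

The associated *Lie scheme* is
$$X^N_0=x,\qquad X^N_{t_k}=\exp\big(\sigma[Z_{k,\ell}^{(h)}]\big)\cdots\exp\big(\sigma[Z_{k,1}^{(h)}]\big)X^N_{t_{k-1}}.$$
It has *weak order* $q\in\mathbb N^*$ if the series $\mathbb E[e^{Z_{1,1}}\cdots e^{Z_{1,\ell}}]$ and $\exp(e_0+\frac12\sum_{j\ge1}e_j^2)$ agree up to degree $2q+1$.

This is the usual order condition, and the class is close to that of [15]. The Wong-Zakai scheme, $Z_{k,1}=e_0+\sum_jg_k^je_j$, has weak order $1$. The Ninomiya-Victoir scheme has weak order $2$. The truncated logarithm of the Brownian signature, with $\eta_k$ a Brownian bridge, gives examples of every order.

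**Theorem 3.2.** *Consider a Lie scheme of weak order $q$, and let $p\ge2$. For every $N$, there is a coupling of $(g_k,\eta_k)_{k\le N}$ with a standard Brownian motion $B$ which has the following property. For every $n$ and all $\sigma^0,\dots,\sigma^d\in\mathcal C_b^\infty(\mathbb R^n,\mathbb R^n)$,*
$$\sup_{x\in\mathbb R^n}\|X_1(B)-X^N_1\|_p\le CN^{-q}.$$
*The coupling does not depend on $n$, on the vector fields or on $x$.*

Here $\mathcal C_b^\infty$ means bounded with bounded derivatives of all orders. It follows that the $p$-Wasserstein distance between the laws of $X_1$ and $X_1^N$ is $O(N^{-q})$, and that weak order $q$ holds uniformly over $1$-Lipschitz test functions.

### 3.2 Signatures

Set $\nu=2q+2$ and $\beta=\nu^2/2$. Fix an integer $m\ge8\beta q+1$ which exceeds the degrees of the $Z_i$. Let $\mathcal T$ be the algebra of polynomials in the letters, modulo the words of degree greater than $m$. Let $\mathfrak g\subset\mathcal T$ be the space of Lie polynomials, and $\mathfrak g_0$ the ideal of those in which the coefficient of the word $e_0$ is zero. This ideal is spanned by the elements $\mathrm{ad}_we_j=[e_{i_1},[\dots,[e_{i_k},e_j]]]$, where $j\ge1$ and $w=e_{i_1}\cdots e_{i_k}$ is a word.

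For $I=[u,v]$, the signature $S_I=S_{u,v}=\sum_wS^w_{u,v}w\in\mathcal T$ is defined by
$$dS_{u,t}=S_{u,t}\Big(e_0dt+\sum_je_j\circ dW_t^j\Big),\qquad S_{u,u}=\mathbf 1.$$
If $u$ and $v$ are grid points, $S_I^N$ denotes the ordered product, over the steps of $I$, of $e^{Z^{(h)}_{k,1}}\cdots e^{Z^{(h)}_{k,\ell}}$. Let $\phi_I$ and $\phi_I^N$ be the flows of the equation and of the scheme over $I$. Regarding vector fields as differential operators, put $\sigma^w=\sigma^{i_1}\cdots\sigma^{i_k}$ and
$$\Psi(s,x)=\sum_ws^w(\sigma^w\mathrm{Id})(x).$$

**Lemma 3.3.** *For every $p\geq 2$ there is $\tau_0>0$ such that, for all grid intervals with $|I|\le\tau_0$ and all $x$,*
$$\|\phi_I(x)-\Psi(S_I,x)\|_p+\|\phi^N_I(x)-\Psi(S^N_I,x)\|_p\le C|I|^{(m+1)/2}.$$

The proof is in the Appendix.

We use the Malliavin derivative $D$ and the divergence $\delta$ as in [20]. A *field* is an element $H$ of $\mathbb D^\infty(L^2([0,1],\mathbb R^d))$. It acts on $\mathbb D^\infty$ by $HF=\langle H,DF\rangle$, with adjoint $H^*F=\delta(FH)$. The commutator of two fields is the field $D_HH'-D_{H'}H$. If $H$ vanishes outside $J=[u,v]$, then
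$$HS_J=\Big(\sum_j\int_JH^j(s)\,\mathrm{Ad}_{S_{u,s}}e_j\,ds\Big)S_J,\qquad\mathrm{Ad}_Se_j=Se_jS^{-1}=\sum_wS^w\mathrm{ad}_we_j.\tag{3.1}$$

Consider the operator $\mathcal M_J=\sum_j\int_J(\mathrm{Ad}_{S_{u,s}}e_j)^{\otimes2}ds$ on $\mathfrak g_0$. Kusuoka and Stroock [16, Appendix] proved that
$$\inf_{|c|=1}\int_0^1\Big(\sum_wc_wS^w_{0,s}\Big)^2ds$$
has negative moments of all orders. (Itô and Stratonovich iterated integrals of degree at most $m$ span the same space.) Since the $\mathrm{ad}_we_j$ span $\mathfrak g_0$, the inverse of $\mathcal M_{[0,1]}$ has moments of all orders. This is the only non-degeneracy that we use, and it does not involve the vector fields.

Let $a\in\mathfrak g_0$ have degree at most $\nu$, and let $J=[u,v]$ have $t$ as an endpoint. Put $\tilde a=a$ if $t=u$, and $\tilde a=\mathrm{Ad}_{S_J}a$ if $t=v$. Define the field $H=H_{a,t,J}$ by
$$H^j(s)=\mathbf 1_J(s)\langle\mathcal M_J^{-1}\tilde a,\mathrm{Ad}_{S_{u,s}}e_j\rangle.$$
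By (3.1), it is the solution of least norm of $HS_J=aS_J$ in the first case, and of $HS_J=S_Ja$ in the second. Brownian scaling shows that each of its Sobolev norms is $O(|J|^{-\nu/2})$. Hence, for $1\le r\le\nu$, the weight $\pi(a,r,t,J)=(H^*)^r1$ satisfies
$$\|\pi(a,r,t,J)\|_p\le C|J|^{-\beta}\quad\text{for every }p.\tag{3.2}$$

For any interval $[u',v']\supset J$, we have
$$HY_i=Y_{i+1},\qquad\text{where }Y_i=S_{u',t}\,a^i\,S_{t,v'}.\tag{3.3}$$
So $H$ acts on functions of the $Y_i$ like the derivative at $\varepsilon=0$ after insertion of $e^{\varepsilon a}$ at time $t$. For $f\in\mathcal C_b^\infty$, this gives
$$\mathbb E[\pi(a,r,t,J)f(S_{u',v'})]=\frac{d^r}{d\varepsilon^r}\Big|_{\varepsilon=0}\mathbb Ef(S_{u',t}e^{\varepsilon a}S_{t,v'}).\tag{3.4}$$

These weights describe the law of the signature of the scheme.

**Proposition 3.4.** *There are finitely many $c_i\in\mathbb R$, $a_i\in\mathfrak g_0$ of degree at most $\nu$, and $r_i\in\{1,\dots,\nu\}$, with the following property. Let $K\ge q$ be an integer and $I=[u,v]$ a grid interval. Let $J_k$ be the longer of $[u,t_k]$ and $[t_k,v]$. There is a centered function $\chi_I$ of the increments of $W$ on $I$ such that*
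$$\rho_I=h^{q+1}\sum_{t_k\in[u,v)}\sum_ic_i\,\pi(a_i,r_i,t_k,J_k)+\chi_I$$
*satisfies, for every bounded measurable $f$,*
$$\big|\mathbb Ef(S_I^N)-\mathbb E[(1+\rho_I)f(S_I)]\big|\le C_K(N|I|)^{-K}\|f\|_\infty.$$
*Moreover, $\|\chi_I\|_p\le C_{K,p}(N|I|)^{-q-1/2}$ for every $p$.*

The proof is also in the Appendix.

### 3.3 The weights have a bounded effect on the solution

The weights $\pi$ blow up as $J$ shrinks. The key observation is that the displacement of $X_1$ which they represent stays bounded.

**Proposition 3.5.** *Let $a,r,t,J$ be as above. There is a field $U$, which does not depend on the equation, such that $\pi(a,r,t,J)=\delta(U)$ and $\sup_x\|UX_1\|_p\le C$. The constant does not depend on $t$ or $J$.*

**Proof.** Choose intervals $J=J^0,J^1,\dots,J^k$ in $[0,1]$, all having $t$ as an endpoint, with $|J^{i+1}|=2|J^i|$ and $|J^k|\ge1/4$. This is possible because one side of $t$ has length at least $1/2$.

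**Step 1: comparison of two consecutive scales.** Let $H$ and $H'$ be the fields associated with two consecutive intervals. Let $[u,v]$ be their union and $\lambda=v-u$. Set $V_0=H-H'$ and $V_{l+1}=V_lH'-H'V_l$. Both $H$ and $H'$ satisfy (3.3) on $[u,v]$, so $V_0Y_i=0$ for all $i$. Since
$$V_{l+1}Y_i=V_lY_{i+1}-H'V_lY_i,$$
induction gives $V_lY_i=0$ for all $i$ and $l$. Moreover, as operators,
$$H^r-H'^r=\sum_{i+j=r-1}H^iV_0H'^j=\sum_{i+j=r-1}\sum_{l=0}^j\binom jlH^iH'^{j-l}V_l.$$
Apply this to $F\in\mathbb D^\infty$, take expectations, and integrate by parts every factor except $V_l$. We obtain
$$(H^*)^r1-(H'^*)^r1=\delta(V),\qquad V=\sum_{i+j=r-1}\sum_{l=0}^j\binom jl\big((H'^*)^{j-l}(H^*)^i1\big)V_l.$$
The field $V$ vanishes outside $[u,v]$, and $VS_{u,v}=0$. Each of its terms is multilinear in $r$ fields equal to $H$ or $H'$. By the inequalities of Hölder and Meyer, $\|V\|_{2p}\le C\lambda^{-\beta}$.

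**Step 2: effect of $V$ on the solution.** With $\mathcal J_s=\partial_xX_s$, we have $D^j_sX_1=\mathcal J_1\mathcal J_s^{-1}\sigma^j(X_s)$. For a vector field $\varsigma$, and with $W^0_s=s$,
$$d\big(\mathcal J_s^{-1}\varsigma(X_s)\big)=\sum_{i=0}^d\mathcal J_s^{-1}[\sigma^i,\varsigma](X_s)\circ dW_s^i.$$
Iterating this formula gives the stochastic Taylor expansion
$$\mathcal J_s^{-1}\sigma^j(X_s)=\mathcal J_u^{-1}\sigma[\mathrm{Ad}_{S_{u,s}}e_j](X_u)+\mathcal R_s^j,\qquad\|\mathcal R_s^j\|_{4p}\le C\lambda^{m/2},\quad s\in[u,v].$$
By (3.1) and $VS_{u,v}=0$, the main term contributes nothing to $VX_1$. The Cauchy-Schwarz and Hölder inequalities then give
$$\|VX_1\|_p\le C\lambda^{(m+1)/2-\beta}\le C\lambda.$$

**Step 3: conclusion.** For the field $H$ associated with $J^k$, we have $(H^*)^r1=\delta\big(((H^*)^{r-1}1)H\big)$, and this last field is bounded in every $L^p$. Let $U$ be its sum with the fields $V$ of all the scales. The lengths $\lambda$ have a bounded sum, and the result follows. ∎

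### 3.4 Proof of Theorem 3.2

For bounded $N$ any coupling will do, so we take $N$ large. Divide $[0,1]$ into $L=\lfloor N^{1/(4\beta)}\rfloor$ grid intervals $I$, called blocks, whose lengths differ by at most $h$. Apply Proposition 3.4 to each block, with $K=4\lceil p\rceil(q+1)$.

**Step 1: a perturbation of the Wiener measure $\mathbb P$.** By (3.2), for every $p'$,
$$\sum_I\|\rho_I\|_{p'}\le CL^\beta N^{-q}\le CN^{1/4-q},\qquad\sum_I\|\chi_I\|_{p'}\le CN^{-q}.$$
Let $\tilde\rho_I$ be $\rho_I\mathbf 1_{\{|\rho_I|\le N^{-1/2}\}}$ minus its mean. Since $\rho_I$ is centered, Markov's inequality shows that $\|\tilde\rho_I-\rho_I\|_{p'}$ decays faster than any power of $N$.

The variables $\tilde\rho_I$ are independent and bounded by $2N^{-1/2}$. Thus $\mathcal D=\prod_I(1+\tilde\rho_I)$ is the density of a probability $\mathbb P'$, under which the blocks remain independent. The density $\mathcal D$ and all its subproducts lie in $[1/2,2]$.

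In the expansion of the product, the terms with at least two factors $\tilde\rho_I$ have total $L^{2p}$ norm $O(N^{1/2-2q})$. Therefore
$$\mathcal D-1=h^{q+1}\sum_{k=0}^{N-1}\sum_ic_i\pi(a_i,r_i,t_k,J_k)+\mathcal R,\qquad\mathbb E\mathcal R=0,\quad\|\mathcal R\|_{2p}\le CN^{-q}.$$
By martingale representation, $\mathcal R=\delta(U')$ for an adapted process $U'$ with $\|U'\|_{2p}\le CN^{-q}$. Applying Proposition 3.5 to the other terms, we find $U$, independent of the equation, such that
$$\mathcal D-1=\delta(U),\qquad\sup_x\|UX_1\|_p\le CN^{-q}.\tag{3.5}$$

**Step 2: coupling of $\mathbb P$ and $\mathbb P'$.** Take finitely many equations and starting points, and let $Z$ be the vector of their terminal values. Let $\mathbb E_\theta$ be the expectation under the density $\mathcal D_\theta=1+\theta(\mathcal D-1)\ge1/2$, for $\theta\in[0,1]$. By (3.5),
$$\frac d{d\theta}\mathbb E_\theta f(Z)=\mathbb E_\theta\big[\nabla f(Z)\cdot UZ/\mathcal D_\theta\big].$$
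Lemma 2.1 and gluing give a coupling $(B,W')$ of $\mathbb P$ and $\mathbb P'$ such that each of the chosen solutions satisfies
$$\|X_1(B)-X_1(W')\|_p\le2\|UX_1\|_p.\tag{3.6}$$

The set of couplings of $\mathbb P$ and $\mathbb P'$ is weakly compact. The left side of (3.6) is continuous on this set, because $X_1$ can be approximated in $L^p(\mathbb P+\mathbb P')$ by bounded continuous functions. By the finite intersection property, a single coupling satisfies (3.6) for all equations and starting points.

**Step 3: coupling of $\mathbb P'$ and the scheme.** Each block contains at least $\sqrt N$ steps. By Proposition 3.4, the law of $S^N_I$ and the law of $S_I$ under $\mathbb P'$ are within $CN^{-2p(q+1)}$ in total variation. Couple them maximally, independently over the blocks, and glue. This gives a coupling of $W'$ with $(g,\eta)$ which does not involve the equation.

Write $y_u=X^N_u$, and let the flows $\phi$ be driven by $W'$. Then
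$$X_1(W')-X_1^N=\sum_{I=[u,v]}\big(\phi_{[v,1]}(\phi_I(y_u))-\phi_{[v,1]}(\phi^N_I(y_u))\big).$$
The flow $\phi_{[v,1]}$ is independent of its two arguments. It is Lipschitz in $L^p$, since the density of $W'$ on $[v,1]$ is at most $2$. We use Lemma 3.3, and Hölder's inequality on the event $\{S_I(W')\ne S_I^N\}$, to obtain
$$\|X_1(W')-X_1^N\|_p\le CL\big(L^{-(m+1)/2}+N^{-q-1}\big)\le CN^{-q}.$$

**Step 4: conclusion.** Glue the two couplings along $W'$, and combine the last estimate with (3.5) and (3.6). ∎

## 4 Order one on the whole time grid

### 4.1 Main result

Let $d\ge2$ and $r=d(d-1)/2$. Let $\Phi(x)$ be the $n\times r$ matrix with columns $[\sigma^j,\sigma^m](x)$, $j<m$. For an input $Y=(Y_k)_{k\le N}$ with values in $\mathbb R^r$, define $X^Y_0=x$ and
$$X^Y_k=X^Y_{k-1}+\Big(hb+\sqrt h\sum_j\sigma^jg_k^j+\frac h2\sum_{j,m}\partial\sigma^j\sigma^m(g_k^jg_k^m-\delta_{jm})+h\Phi Y_k\Big)(X^Y_{k-1}).$$
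We need three inputs.

- The Milstein scheme uses the normalized Lévy areas
$$A_k^{jm}=\frac1{2h}\int_{t_{k-1}}^{t_k}\big((W_s^j-W^j_{t_{k-1}})dW^m_s-(W_s^m-W^m_{t_{k-1}})dW^j_s\big).$$
- Davie's scheme uses $G_k^{jm}=(\xi_k^{jm}+z_k^jg_k^m-z_k^mg_k^j)/\sqrt{12}$, where $\xi_k\in\mathbb R^r$ and $z_k\in\mathbb R^d$ are independent standard Gaussian vectors, independent of $g$.
- The discrete scheme of [1, Section 3.2] uses $\hat A_k^{jm}=\frac12\eta_kg_k^jg_k^m$, with Rademacher $\eta_k$.

All three are centered given $g$. The vectors $A_k$ and $G_k$ have the same conditional covariance $\Sigma_k=\Sigma(g_k)$ [10]. Unconditionally, all three have covariance $\frac14\mathrm{Id}$.

**Theorem 4.1.** *Assume that $b$, the $\sigma^j$ and the $\partial\sigma^j\sigma^m$, $1\le j,m\le d$, are $\mathcal C^2$ with bounded first and second derivatives. For every $N$, Davie's scheme and the Ninomiya-Victoir scheme can be coupled with a Brownian motion $B$, whose normalized increments are the $g_k$, so that for every $p\ge2$,*
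$$\max_{k\le N}\|X_{t_k}(B)-X^G_k\|_p\le\frac CN,\qquad\max_{k\le N}\|X_{t_k}(B)-X^{NV}_{t_k}\|_p\le\frac{C\log^2N}N.$$

The first bound, for $p=2$, is Davie's conjecture. The coupling depends on the equation but not on $p$. Both errors are therefore $O(N^{-1+\varepsilon})$ with the maximum inside the norm.

### 4.2 Linearization

Under the assumptions of the theorem, the Milstein scheme has strong order $1$ [14], and [1, Proposition 5.2] applies. Thus
$$\max_k\|X_{t_k}(W)-X^A_k\|_p+\max_k\|X^{NV}_{t_k}-X^{\hat A}_k\|_p\le Ch.\tag{4.1}$$

**Lemma 4.2.** *There are $n\times n$ matrices $\mathcal J_k$ and $n\times r$ matrices $M_k$ such that:*

- *$\mathcal J_k$ is a function of $g$, and $M_k$ is a function of $g_1,\dots,g_{k-1}$;*
- *$\max_k|\mathcal J_k|$ and $\bar M=1+\max_k|M_k|$ are bounded in every $L^p$, uniformly in $N$;*
- *with $L_iy=\sum_{k\le i}M_ky_k$, we have $\max_i\|X^Y_i-X^0_i-h\mathcal J_iL_iY\|_p\le Ch$ for $Y\in\{A,G,\hat A\}$.*

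Here $X^0$ is the scheme with zero input. The proof is in the Appendix. By (4.1), Hölder's inequality and gluing along $(g,G)$, Theorem 4.1 follows from the next proposition.

**Proposition 4.3.** *There are couplings of $(g,A)$ with $(g,G)$, and of $(g,\hat A)$ with $(g,G)$, which leave $g$ unchanged and satisfy, for every $p\ge2$,*
$$\max_i\|L_i(A-G)\|_p\le C,\qquad\max_i\|L_i(\hat A-G)\|_p\le C\log^2N.$$

### 4.3 Intermediate results

The dyadic Komlós-Major-Tusnády construction of [10] needs non-degenerate covariances. We replace the dyadic scales by a family of resolvents. The energy estimate below is of the kind known for least mean squares filters [13], and a similar feedback appears in the self-balancing walk of [3].

Let $(\mathbf e_{k,a})$ be the canonical basis of $(\mathbb R^r)^N$. On this space, define for $\gamma\ge0$
$$(Vw)_k=M_k^*\sum_{i\ge k}M_iw_i,\qquad R_\gamma=(\mathrm{Id}+\gamma V)^{-1},\qquad K_\gamma=\mathrm{Id}-R_\gamma.$$

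**Lemma 4.4.** *These operators are well defined, and for $\gamma>0$:*

1. *$\|R_\gamma\|\le1$, $\|K_\gamma\|\le1$ and $\gamma\,\partial_\gamma K_\gamma=R_\gamma K_\gamma$;*
2. *$\|L_iR_\gamma\|\le\min(\sqrt{2/\gamma},\bar M\sqrt N)$;*
3. *$|K_\gamma\mathbf e_{k,a}|\le\bar M\sqrt\gamma$;*
4. *the images of $\mathbf e_{k,a}$ under $R_\gamma$, $K_\gamma$ and $R_\gamma K_\gamma$ are supported in $\{1,\dots,k\}$ and depend only on $M_1,\dots,M_k$.*

**Proof.** For a given $w$, put $x_i=\sum_{k>i}M_kw_k$. Then
$$2w_k\cdot(Vw)_k=2(x_{k-1}-x_k)\cdot x_{k-1}\ge|x_{k-1}|^2-|x_k|^2.$$
Summing gives $2\sum_{k>i}w_k\cdot(Vw)_k\ge|x_i|^2$. In particular $w\cdot Vw\ge0$, so $R_\gamma$ exists.

Write $y=w+u$, with $w=R_\gamma y$ and $u=K_\gamma y=\gamma Vw$. Since $w\cdot u\ge0$, both operators are contractions. Differentiating the resolvent completes (1).

Since $4w_k\cdot u_k\le|y_k|^2$, we have $\gamma|x_i|^2\le|y|^2/2$. Now (2) follows from $L_iw=x_0-x_i$ and $\|L_i\|\le\bar M\sqrt N$.

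Property (4) holds because $V$ is block triangular.

Finally, if $y=\mathbf e_{k,a}$, then $x_k=0$ and $(\mathrm{Id}+\gamma M_kM_k^*)x_{k-1}=M_ky_k$. Hence $|u|^2\le u\cdot y=\gamma x_{k-1}\cdot M_ky_k\le\gamma\bar M^2$, which is (3). ∎

Let $\omega_k$ denote either the normalized Brownian bridge of step $k$ or the sign $\eta_k$. We consider real weights $(w_k)$ such that $(g,\omega,w)$ is independent of $\xi$.

- They are *centered* if $w_k=w(g_k,\omega_k)$ for a fixed function $w$, with mean zero and moments of all orders.
- They are *tempered* if $\mathbb E[|w_k|^p|g]^{1/p}\le C_p(1+|g_k|)^6$ for all $p$.

**Lemma 4.5.** *Let $\ell\in\{1,2\}$ and $T\in\{R_\gamma,R_\gamma K_\gamma\}$, and fix indices $a_1,\dots,a_{\ell+1}$. Let $I_k$ be the Wick product, given $g$, of the Gaussian variables $\xi\cdot K_\gamma\mathbf e_{k,a_1},\dots,\xi\cdot K_\gamma\mathbf e_{k,a_\ell}$. Set*
$$v=\sum_kw_kI_kT\mathbf e_{k,a_{\ell+1}},\qquad\mu(\gamma)=\min(\gamma^{-1/2},N^{1/2}).$$
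*Then $\max_i\|L_iv\|_p$ is at most $C\gamma^{\ell/2}\mu(\gamma)$ for centered weights, and at most $C\gamma^{(\ell-1)/2}\mu(\gamma)$ for tempered weights.*

**Proof.** By Lemma 4.4, the vector $u_k=L_iT\mathbf e_{k,a_{\ell+1}}\in\mathbb R^n$ is a function of $g_1,\dots,g_{k-1}$, and
$$\sum_k|u_k|^2\le n\|L_iR_\gamma\|^2\le C\bar M^2\mu(\gamma)^2.\tag{4.2}$$

Suppose that the weights are centered. The sequence $I_ku_k$ is predictable for the filtration $\sigma(\xi,(g_l,\omega_l)_{l\le k})$. By (2.1), $\|L_iv\|_p\le C\|(\sum_kI_k^2|u_k|^2)^{1/2}\|_p$. Given $g$, the $L^p$ norm of $I_k$ is at most $C(\bar M\sqrt\gamma)^\ell$. The conditional Minkowski inequality and (4.2) give the first bound.

Suppose that the weights are tempered. Given $(g,w)$, the vector $L_iv$ lies in the $\ell$-th chaos of $\xi$. By hypercontractivity, its conditional $L^p$ norm is at most a constant times the Euclidean norm of
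$$\sum_kw_k\,K_\gamma\mathbf e_{k,a_1}\otimes\cdots\otimes K_\gamma\mathbf e_{k,a_\ell}\otimes u_k.$$
Removing the contraction $K_\gamma$ from the first factor can only increase this norm, and it makes the terms orthogonal. The squared norm is therefore at most $(\bar M^2\gamma)^{\ell-1}\sum_kw_k^2|u_k|^2$. Finally,
$$\Big\|\sum_kw_k^2|u_k|^2\Big\|_p\le C\Big\|\sum_k(1+|g_k|)^{12}|u_k|^2\Big\|_p\le C\Big\|\sum_k|u_k|^2\Big\|_p.$$
The first inequality is Minkowski's, given $g$. The second follows from (2.1) after centering $(1+|g_k|)^{12}$. Hölder's inequality and (4.2) conclude the proof. ∎

### 4.4 Proof of Proposition 4.3

Let $Y$ be $A$ or $\hat A$, with $(g,\omega)$ independent of $(\xi,z)$. As in Stein's method for Wasserstein distances [8, 17], we interpolate. For $\theta\in[0,\pi/2]$, put $c=\cos\theta$, $s=\sin\theta$ and
$$Z_\theta=cY+sG,\qquad\dot Z_\theta=cG-sY.$$
We apply Lemma 2.1 to the vector $\big(g,(L_iZ_\theta+\zeta_i)_{i\le N}\big)$. Here $\zeta=0$ if $Y=A$, and $\zeta$ is a smoothing noise defined in Step 1.2 if $Y=\hat A$. Given a test function $f$, write $F(y)=f\big(g,(L_iy+\zeta_i)_i\big)$.

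**Step 1: two integration by parts formulas.** Let $\varphi$ be any derivative of $F$ in $g$-measurable directions, evaluated at $Z_\theta$. Let $\partial_{k,a}\varphi$ be its further derivative along $\mathbf e_{k,a}$, and let $\Sigma'_k=\mathbb E[Y_kY_k^*|g]$. We construct tensors $\Gamma_k$ and $\Theta_k$ such that
$$\mathbb E[Y_k^a\varphi|g]=c\sum_{a'}\mathbb E\big[(\Sigma'_k+\Gamma_k)^{aa'}\partial_{k,a'}\varphi\,\big|g\big],\qquad\mathbb E[\Gamma_k^{aa'}\varphi|g]=c\sum_{a''}\mathbb E\big[\Theta_k^{aa'a''}\partial_{k,a''}\varphi\,\big|g\big].\tag{4.3}$$

**Step 1.1: the Lévy areas.** Given $g_k$, the vector $A_k$ is a centered polynomial of degree two in the bridge $\omega_k$. Let $D$ and $\mathcal N$ be the derivative and the number operator for this bridge. Following [19], set
$$\Gamma_k^{aa'}=\langle DA_k^{a'},D\mathcal N^{-1}A_k^a\rangle-\Sigma_k^{aa'},\qquad\Theta_k^{aa'a''}=\langle DA_k^{a''},D\mathcal N^{-1}\Gamma_k^{aa'}\rangle.$$
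The identity $\delta D=\mathcal N$ gives $\mathbb E[\Gamma_k|g]=0$ and (4.3).

The time reversal $\omega_k(t)\mapsto-\omega_k(1-t)$ is an isometry of the Gaussian space of the bridge, and it changes $A_k$ into $-A_k$. It therefore fixes $\Gamma_k$ and changes the sign of $\Theta_k$. So the entries of both tensors are centered weights.

**Step 1.2: the Rademacher variables.** Since $\eta$ is discrete, we add a noise built on a binary tree, a device borrowed from [11]. Attach independent standard Gaussian vectors $\mathsf N_Q\in\mathbb R^n$ to the dyadic intervals $Q\subset\{1,\dots,N\}$. Each $k$ belongs to at most $1+\log_2N$ of these intervals. Each set $\{1,\dots,i\}$ has a partition $\mathcal P_i$ into at most $1+\log_2N$ of them. Put
$$\zeta_i=\lambda\sum_{Q\in\mathcal P_i}\mathsf N_Q,\qquad\lambda=(1+\log_2N)^{1/2}\,\bar M\big(1+\max_k|g_k|^2\big).$$
Then $\|\zeta_i\|_p\le C\log^2N$.

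For $t\in[0,1]$, let $\varphi(t)$ be obtained from $\varphi$ by replacing $Y_k$ with $(1-t)Y_k$. This replacement has the same effect as shifting every $\mathsf N_Q$ with $Q\ni k$ by $-tcM_kY_k/\lambda$. The total shift has norm at most $1$. Its Cameron-Martin density $\mathcal G_k(t)$ thus has bounded conditional moments of every order, and
$$\mathbb E[\varphi(t)|g,\eta]=\mathbb E[\mathcal G_k(t)\varphi|g,\eta].$$

We have $\mathbb E[Y_k\varphi(1)|g]=0$, and $Y_kY_k^*=\Sigma_k'$ is $g$-measurable. Moreover,
$$\varphi(0)-\varphi(1)=c\sum_aY_k^a\int_0^1\partial_{k,a}\varphi(t)dt,$$
$$\int_0^1(\varphi(t)-\varphi(0))dt=-c\sum_aY_k^a\int_0^1(1-t)\partial_{k,a}\varphi(t)dt.$$
Hence (4.3) holds with
$$\Gamma_k=Y_k^{\otimes2}\int_0^1(\mathcal G_k(t)-1)dt,\qquad\Theta_k=-Y_k^{\otimes3}\int_0^1(1-t)\mathcal G_k(t)dt.$$
The entries of these tensors are tempered weights, uniformly in $\theta$.

**Step 2: decomposition of the derivative.** For tensors $w_k$ of order $\ell+1$ and a $g$-measurable operator $T$, put
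$$\Lambda(w;\gamma,T)=\sum_k\sum_{a_1,\dots,a_{\ell+1}}\mathbb E\Big[w_k^{a_1\dots a_{\ell+1}}\nabla^{\ell+1}F(Z_\theta)\big[K_\gamma\mathbf e_{k,a_1},\dots,K_\gamma\mathbf e_{k,a_\ell},T\mathbf e_{k,a_{\ell+1}}\big]\Big].$$
Let $\Delta_k=\Sigma_k-\Sigma_k'$. It vanishes if $Y=A$. If $Y=\hat A$, its entries are both centered and tempered, because $G_k$ and $\hat A_k$ have the same unconditional covariance.

We split $\dot Z_\theta=R_s\dot Z_\theta+K_s\dot Z_\theta$, using the resolvent parameter $\gamma=s$. Gaussian integration by parts in $G$ and the first formula of (4.3) give
$$\frac d{d\theta}\mathbb EF(Z_\theta)=\mathbb E[\nabla F\cdot R_s\dot Z_\theta]+sc\,\Lambda(\Delta-\Gamma;s,\mathrm{Id}).$$
The second formula of (4.3) gives $\Lambda(\Gamma;s,K_s)=c\,\Lambda(\Theta;s,\mathrm{Id})$. Let $\bar w$ denote the symmetrization of $w$. Since $K_0=0$, Lemma 4.4(1) gives
$$\Lambda(w;s,K_s)=(\ell+1)\int_0^s\Lambda(\bar w;\gamma,R_\gamma K_\gamma)\frac{d\gamma}\gamma.$$
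Using $\mathrm{Id}=R_s+K_s$ twice more, we arrive at
$$\begin{aligned}\frac d{d\theta}\mathbb EF(Z_\theta)={}&\mathbb E[\nabla F\cdot R_s\dot Z_\theta]+sc\,\Lambda(\Delta-\Gamma;s,R_s)+2sc\int_0^s\Lambda(\Delta;\gamma,R_\gamma K_\gamma)\frac{d\gamma}\gamma\\&-sc^2\Lambda(\Theta;s,R_s)-3sc^2\int_0^s\Lambda(\bar\Theta;\gamma,R_\gamma K_\gamma)\frac{d\gamma}\gamma.\end{aligned}\tag{4.4}$$

**Step 3: estimation of the velocities.** The vector $Z_\theta$ contains the independent summand $s\xi/\sqrt{12}$. In each $\Lambda$, we integrate the first $\ell$ derivatives by parts with respect to $\xi$. This turns $\Lambda$ into a bounded number of terms $(\sqrt{12}/s)^\ell\,\mathbb E[\nabla F\cdot v]$, with $v$ as in Lemma 4.5.

So each term of (4.4) has the form $\mathbb E[\nabla F\cdot v]$, where $v$ does not depend on $f$. The corresponding velocity in Lemma 2.1 is $(0,(L_iv)_i)$. We estimate the first term by (2.1) and (4.2), and the others by Lemma 4.5, together with
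$$\int_0^s\mu(\gamma)d\gamma\le2\sqrt s,\qquad\int_0^1\sqrt\gamma\,\mu(\gamma)\frac{d\gamma}\gamma=2+\log N.$$
Up to constants, the resulting bounds on $\max_i\|L_iv\|_p$ are as follows.

| Term of (4.4) | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $Y=A$ | $s^{-1/2}$ | $1$ | $0$ | $s^{-1/2}$ | $s^{-1/2}$ |
| $Y=\hat A$ | $s^{-1/2}$ | $s^{-1/2}$ | $\log N$ | $s^{-1}$ | $s^{-1}\log N$ |

**Step 4: conclusion.** For $Y=A$, the bound $Cs^{-1/2}$ and its power $3/2$ are integrable in $\theta$. Lemma 2.1 gives the first coupling.

For $Y=\hat A$, we use (4.4) when $\theta\ge1/N$. When $\theta<1/N$ we use $v=\dot Z_\theta$, for which $\|L_iv\|_p\le C\sqrt N$ by (2.1). The integral over $\theta$ is $O(\log^2N)$. After gluing, removing the noises $\zeta_i$ on both sides costs another $O(\log^2N)$.

In both cases $g$ has zero velocity, so it is left unchanged. ∎

### 4.5 Optimality

All the examples start from $x=0$, and the lower bounds hold for every coupling.

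*Order two at the terminal time.* Take $dX^1=dW^1$ and $dX^2=\cos(X^1)dt$. The mean of $X_1^2$ is $\int_0^1e^{-t/2}dt$. The Ninomiya-Victoir scheme gives its trapezoidal approximation, which differs from it by at least $cN^{-2}$ by strong convexity.

*Order one on the grid.* Take $dX^1=dW^1$ and $dX^2=X^1dt$. For both schemes of Theorem 4.1, the terminal second coordinate equals $h\sum_k\lambda_kx^1_k$, where the $x_k^1$ are the first coordinates and the $\lambda_k\in[0,1]$ are fixed. For the solution, $X_1^2-h\sum_k\lambda_kX^1_{t_k}$ is Gaussian with variance at least $h^2/12$. The errors in Theorem 4.1 are therefore at least $c/N$. We do not know the best power of the logarithm for the Ninomiya-Victoir scheme.

*The Rademacher variables are needed.* They leave no trace in the limit law of [1], but Theorem 4.1 fails without them. Take $dX^1=dW^1$, $dX^2=dW^2$, $dX^3=X^1dW^2$ and $\eta_k\equiv1$. The quantity
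$$x^3_i-\sum_{k\le i}x_k^1(x_k^2-x_{k-1}^2)$$
vanishes on the scheme. On the solution, it lies in the second chaos and has variance $ih^2/2$, so its $L^1$ norm is at least $ch\sqrt i$. If all the grid errors are at most $\varepsilon$ in $L^2$, summation by parts bounds the same norm by $C\varepsilon(1+i\sqrt h)$. Choosing $i=\lfloor\sqrt N\rfloor$ gives $\varepsilon\ge cN^{-3/4}$.

## 5 Appendix

**Proof of Lemma 3.3.** The first bound is the stochastic Taylor expansion [14]. For the second, put $[\![s]\!]=\max_w|s^w|^{1/\deg w}$, where the maximum is over nonempty words. For $a\in\mathfrak g$ and $s,s'\in\exp\mathfrak g$, we have
$$|\exp(\sigma[a])x-\Psi(e^a,x)|\le C[\![e^a]\!]^{m+1},\qquad|\Psi(s',\Psi(s,x))-\Psi(ss',x)|\le C([\![s]\!]+[\![s']\!])^{m+1}.$$
For small arguments, both follow from Taylor's formula
$$f(\exp(\sigma[a])x)=\sum_w(e^a)^w\sigma^wf(x)+O([\![e^a]\!]^{m+1}),$$
applied to the functions $f=\sigma^{w'}\mathrm{Id}$. For large arguments, they follow from the boundedness of the vector fields and of their derivatives.

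The Lipschitz constant of $\Psi(s,\cdot)$ is at most $1+C([\![s]\!]+[\![s]\!]^m)$. By Lemma 2.2 and scaling, $[\![S_I^N]\!]$ is $O(|I|^{1/2})$ in every $L^p$. For $|I|\le\tau_0$, the Lipschitz constant of $\Psi(S^N_I,\cdot)$ thus has $L^p$ norm at most $2$.

Let $\varepsilon(k)$ be the supremum over $x$ of the error to be estimated, for an interval of $k$ steps. The bounds above give $\varepsilon(1)\le Ch^{(m+1)/2}$. For $k\ge2$, split the interval into two independent parts of $k_1,k_2\le2k/3$ steps. Then
$$\varepsilon(k)\le2\varepsilon(k_1)+\varepsilon(k_2)+C(kh)^{(m+1)/2}.$$
Since $3(2/3)^{(m+1)/2}<1$, the result follows by induction. ∎

**Proof of Proposition 3.4.**

**Step 1: the local error.** We work with smooth functions on $\mathcal T$ whose derivatives have polynomial growth. We say that an operator is $O(h^i)$ if every derivative of the image of $f$ is bounded by $Ch^i$ times a polynomial, where $C$ depends on finitely many such bounds for $f$. Put
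$$P_tf(y)=\mathbb Ef(yS_{0,t}),\qquad Q_hf(y)=\mathbb Ef(yS^N_{[0,h]}),\qquad\partial_af(y)=\tfrac d{d\varepsilon}f(ye^{\varepsilon a})\big|_{\varepsilon=0}.$$
The signatures have bounded moments, so $P_t$ and $Q_h^k$ are $O(1)$ for $t\le1$ and $kh\le1$. Let $\mathcal U$ be the algebra generated by the $\partial_a$, $a\in\mathfrak g_0$.

Both one-step signatures have the law of $e^{\zeta^{(h)}}e^{he_0}$, for suitable $\mathfrak g_0$-valued variables $\zeta$. Thus $P_h=\tilde P_hT_h$ and $Q_h=\tilde Q_hT_h$, where $T_hf(y)=f(ye^{he_0})$. By Taylor's formula, $\tilde P_h$ and $\tilde Q_h$ have expansions to every order in powers of $\sqrt h$, with constant term $\mathrm{Id}$. The coefficient of $h^{i/2}$ is the part of degree $i$ of $\sum_r\mathbb E[\partial_\zeta^r]/r!$, and it belongs to $\mathcal U$.

For $i\le m$, this coefficient is obtained by substituting $\partial_{e_j}$ for $e_j$ in the part of degree $i$ of $\mathbb E[e^\zeta]$. By the order condition, the two expansions agree for $i<\nu$. Dividing one series by the other gives
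$$Q_h=(\mathrm{Id}+\kappa(h))P_h+O(h^{K+2}),\qquad\kappa(h)=\sum_{i=\nu}^{2K+3}h^{i/2}\kappa_i,\tag{5.1}$$
where the $\kappa_i\in\mathcal U$ annihilate constants.

The operator $\kappa_\nu$ is the difference of the two coefficients of degree $\nu$. It is homogeneous of degree $\nu$. It also lies in the finite-dimensional span of the $\partial_a^r$ with $1\le r\le\nu$ and $a\in\mathfrak g_0$ of degree at most $\nu$. We write $\kappa_\nu=\sum_ic_i\partial_{a_i}^{r_i}$. By (3.4), the explicit part of $\rho_I$ represents the functional
$$f\mapsto h^{q+1}\sum_{t_k\in[u,v)}P_{t_k-u}\kappa_\nu P_{v-t_k}f(\mathbf 1).\tag{5.2}$$
By scaling and the homogeneity of $\kappa_\nu$, we may now assume that $I=[0,1]$.

**Step 2: smooth test functions.** Telescoping and (5.1) give, for $l\le N$,
$$Q_h^l=P_{t_l}+\sum_{k<l}Q_h^k\kappa(h)P_{t_l-t_k}+O(h^{K+1}).$$
We substitute this identity into itself. Each sum gains a factor $h^q$, so
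$$Q_h^N=P_1+\sum_{j=1}^K\ \sum_{0\le k_1<\dots<k_j<N}P_{t_{k_1}}\kappa(h)P_{t_{k_2}-t_{k_1}}\cdots\kappa(h)P_{1-t_{k_j}}+O(h^{K+1}).$$
Expand the factors $\kappa(h)$ and evaluate at $\mathbf 1$. Apart from $P_1f(\mathbf 1)$ and (5.2), we obtain a linear combination, with total mass $O(h^{q+1/2})$, of terms
$$\partial_{\varepsilon_1}\cdots\partial_{\varepsilon_r}\mathbb Ef(e^{\varepsilon_1b_1}\cdots e^{\varepsilon_rb_r}S_{0,1})\big|_{\varepsilon=0},\qquad b_i=\mathrm{Ad}_{S_{0,u_i}}a'_i.\tag{5.3}$$
Here $r\ge1$ is bounded, the $u_i$ are grid points, and the $a_i'$ belong to a fixed basis of $\mathfrak g_0$.

We use the coordinates $\Xi=\log(S_{0,1}e^{-e_0})$ and $\Xi_N=\log(S^N_{[0,1]}e^{-e_0})$, which lie in $\mathfrak g_0$. By (3.1), the Malliavin matrix of $\Xi$ is $\mathsf A\mathcal M_{[0,1]}\mathsf A^*$, where $\mathsf A$ is unipotent and polynomial in $\Xi$. Its determinant $\mathsf d$ therefore has negative moments of all orders.

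In these coordinates, (5.3) reads $\sum_{1\le|\alpha|\le r}\mathbb E[F_\alpha\partial^\alpha f(\Xi)]$, with $F_\alpha$ polynomial in $\Xi$ and the $b_i$. Integration by parts turns it into $\mathbb E[Ff(\Xi)]$, with $F$ centered and bounded in $\mathbb D^\infty$, uniformly in the $u_i$. The same linear combination of the variables $F$ defines $\chi_I$.

The bound on $\chi_I$ follows, and $\rho_I$ is bounded in $\mathbb D^\infty$. For some $l=l(K)$, we have proved that
$$\big|\mathbb Ef(\Xi_N)-\mathbb E[(1+\rho_I)f(\Xi)]\big|\le Ch^{K+1}\|f\|_{\mathcal C_b^l}.\tag{5.4}$$

**Step 3: bounded test functions.** We localize as in [7] and regularize as in [5]. Take $\eta$ independent of $W$. The difference of the two one-step signatures is $O(h)$ in every $L^p$, and its mean is $O(h^2)$. By Lemma 2.2, $\Xi_N-\Xi$ is $O(\sqrt h)$ in every $L^p$. For fixed $\eta$, it lies in a fixed finite sum of Wiener chaoses. The same estimate therefore holds in every Sobolev norm, after integration over $\eta$.

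Let $\mathsf d_N$ be the Malliavin determinant of $\Xi_N$. Put $\Upsilon=\psi(\mathsf d_N/\mathsf d)$, where $\psi$ is smooth, equal to $0$ below $1/4$ and to $1$ above $1/2$. Then $\mathbb P(\Upsilon\ne1)$ decays faster than any power of $h$. Where $\Upsilon$ or one of its derivatives is nonzero, we have $\mathsf d_N\ge\mathsf d/4$.

Integration by parts in both terms now shows that the signed measure
$$f\mapsto\mathbb E[\Upsilon f(\Xi_N)]-\mathbb E[(1+\rho_I)f(\Xi)]$$
has a density $\varphi$ whose derivatives of every order are bounded in $L^1$, uniformly in $N$. This measure also satisfies the bound (5.4).

Let $\mathsf k$ be a Schwartz kernel with integral one whose other moments vanish, and let $\mathsf k_\varepsilon$ be its dilation. Then
$$\|\varphi\|_{L^1}\le\|\varphi-\varphi*\mathsf k_\varepsilon\|_{L^1}+\|\varphi*\mathsf k_\varepsilon\|_{L^1}\le C\varepsilon^{Kl}+Ch^{K+1}\varepsilon^{-l}.$$
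It remains to take $\varepsilon=h^{1/l}$ and to remove $\Upsilon$. ∎

**Proof of Lemma 4.2.** By Lemma 2.2, in every $L^p$ and uniformly over the grid, $X^Y$ and $X^0$ are bounded and $\mathcal E_k=X^Y_k-X_k^0$ is $O(\sqrt h)$. With all coefficients evaluated at $X^0_{k-1}$, define the matrix exponential
$$E_k=\exp\Big(\sqrt h\sum_j\partial\sigma^jg_k^j+h\,\partial b-\frac h2\sum_j(\partial\sigma^j)^2\Big).$$
Set $\mathcal J_k=E_k\cdots E_1$ and $M_k=\mathcal J_{k-1}^{-1}\Phi(X^0_{k-1})$. Given the past, $E_k^{\pm1}-\mathrm{Id}$ is $O(\sqrt h)$ in $L^p$ and has mean $O(h)$. Lemma 2.2 gives the moment bounds.

We have $E_k=\mathrm{Id}+\sqrt h\sum_j\partial\sigma^jg_k^j+h\,\partial b+E'_k$, where, given the past, $E'_k$ is $O(h)$ in $L^p$ and has mean $O(h^{3/2})$. Hence
$$\mathcal E_k=E_k\big(\mathcal E_{k-1}+h\Phi(X^0_{k-1})Y_k\big)+\varepsilon_k,$$
where $\varepsilon_k$ is the sum of the following terms:

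- the Taylor remainder of the drift, of size $h|\mathcal E_{k-1}|^2$;
- the term $-E_k'\mathcal E_{k-1}$;
- the Taylor remainders of the $\sigma^j$, of size $|\mathcal E_{k-1}|^2$, multiplied by $\sqrt hg_k^j$;
- the differences of $\partial\sigma^j\sigma^m$ and of $\Phi$, of size $|\mathcal E_{k-1}|$, multiplied respectively by $\frac h2(g_k^jg_k^m-\delta_{jm})$ and by $hY_k$;
- the term $-h(E_k-\mathrm{Id})\Phi(X^0_{k-1})Y_k$.

The last three are conditionally centered, since $\mathbb E[Y_k|g_k]=0$. Thus $\|\varepsilon_k\|_p\le Ch^{3/2}$ and $\|\mathbb E[\varepsilon_k|\mathcal F_{k-1}]\|_p\le Ch^2$. The process $h\mathcal J_kL_kY$ satisfies the same recursion without $\varepsilon_k$. We conclude by applying Lemma 2.2 to the difference, with $\varepsilon=h$. ∎

## References

[1] A. Al Gerbi, B. Jourdain, E. Clément, Asymptotics for the normalized error of the Ninomiya-Victoir scheme, arXiv:1601.05268.

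[2] A. Alfonsi, B. Jourdain, A. Kohatsu-Higa, Optimal transport bounds between the time-marginals of a multidimensional diffusion and its Euler scheme, *Electron. J. Probab.* 20 (2015).

[3] R. Alweiss, Y. P. Liu, M. Sawhney, Discrepancy minimization via a self-balancing walk, *STOC* 2021.

[4] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[5] V. Bally, L. Caramellino, G. Poly, Regularization lemmas and convergence in total variation, *Electron. J. Probab.* 25 (2020).

[6] V. Bally, C. Rey, Approximation of Markov semigroups in total variation distance, *Electron. J. Probab.* 21 (2016).

[7] V. Bally, D. Talay, The law of the Euler scheme for stochastic differential equations I, *Probab. Theory Related Fields* 104 (1996).

[8] T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, *Probab. Theory Related Fields* 178 (2020).

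[9] J. M. C. Clark, R. J. Cameron, The maximum rate of convergence of discrete approximations for stochastic differential equations, in *Stochastic Differential Systems*, Springer, 1980.

[10] A. M. Davie, KMT theory applied to approximations of SDE, in *Stochastic Analysis and Applications 2014*, Springer.

[11] C. Dwork, M. Naor, T. Pitassi, G. Rothblum, Differential privacy under continual observation, *STOC* 2010.

[12] G. Flint, T. Lyons, Pathwise approximation of SDEs by coupling piecewise abelian rough paths, arXiv:1505.01298.

[13] B. Hassibi, A. H. Sayed, T. Kailath, $H^\infty$ optimality of the LMS algorithm, *IEEE Trans. Signal Process.* 44 (1996).

[14] P. E. Kloeden, E. Platen, *Numerical Solution of Stochastic Differential Equations*, Springer, 1992.

[15] S. Kusuoka, Gaussian K-scheme: justification for KLNV method, *Adv. Math. Econ.* 17 (2013).

[16] S. Kusuoka, D. Stroock, Applications of the Malliavin calculus II, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 32 (1985).

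[17] M. Ledoux, I. Nourdin, G. Peccati, Stein's method, logarithmic Sobolev and transport inequalities, *Geom. Funct. Anal.* 25 (2015).

[18] S. Ninomiya, N. Victoir, Weak approximation of stochastic differential equations and application to derivative pricing, *Appl. Math. Finance* 15 (2008).

[19] I. Nourdin, G. Peccati, Cumulants on the Wiener space, *J. Funct. Anal.* 258 (2010).

[20] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[21] C. Rey, Hörmander properties of discrete-time Markov processes, arXiv:2401.01167.
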